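\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\roman*),itemsep=0pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Morphisms fixing an aperiodic binary word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stabilizer of an infinite word is the monoid of all morphisms which fix it. We prove that
the stabilizer of every aperiodic binary word is finitely generated, which settles a problem left
open by Krieger, and we describe its structure. If it is commutative and non-trivial, then it is
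isomorphic to one of the additive monoids $\N$ and $\N\setminus\{1\}$, and both occur. If it is
not commutative, then the word is a concatenation of blocks $a^ib$ and $ba^i$. We deduce that
aperiodic fixed points of unimodular and of non-primitive binary morphisms, other than the
identity, are rigid. We also complete the description of commuting binary morphisms, which Honkala
gave for triangular ones.
\end{abstract}

\section{Introduction}

Many classical infinite words are given by a morphism which fixes them. The Thue--Morse word
$\boldsymbol{t}=01101001\cdots$, for instance, is the limit of the sequence
$$
0\mapsto01\mapsto0110\mapsto01101001\mapsto\cdots
$$
produced by the morphism $\Theta:0\mapsto01,\ 1\mapsto10$. Such a description is never unique,
since every power of $\Theta$ serves equally well. The morphisms fixing an infinite word $\bu$ form
a monoid $\Stab(\bu)$, the stabilizer of $\bu$. The word is called rigid if this monoid consists of
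the powers of one morphism.

Rigidity has been established for particular words and families. Pansiot~\cite{Pa} proved it for
$\boldsymbol{t}$. For Sturmian words it is due to S\'e\'ebold~\cite{Se}, whose proof was completed
in~\cite{RS}; see also Rao and Wen~\cite{RW}. A general study of stabilizers was undertaken by
Krieger~\cite{Kr}. She showed that the number of generators of the stabilizer of a binary word can
be arbitrarily large, and that over three letters the morphisms generating a given word by
iteration may form an infinitely generated monoid. Diekert and Krieger~\cite{DK} then proved that
the whole stabilizer of an aperiodic word can be infinitely generated. These papers leave open
whether this can happen over two letters.

A related problem is to decide when two morphisms commute. Honkala~\cite{Hon} solved it for binary
morphisms with upper triangular matrices. To our knowledge, no solution was known for binary
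morphisms in general.

Our aim is to solve both problems. Let $\bu$ be an aperiodic binary word with a non-trivial
stabilizer. Theorems~\ref{thm:main},~\ref{thm:rigid} and~\ref{thm:commute} show that
\begin{itemize}
\item $\Stab(\bu)$ is finitely generated; it is graded by $\N$, has the same finite number $m$ of
  elements in each degree $n\geq2$, and is generated in degrees at most three;
\item either $m=1$ and $\Stab(\bu)$ is isomorphic to $\N$ or $\N\setminus\{1\}$, or $\bu$ is a
  concatenation of blocks $a^ib$, $ba^i$ for a fixed $i\geq 1$, where $\{a,b\}=\{0,1\}$;
\item $\bu$ is rigid if it is fixed by a morphism $\varphi\neq\id$ which is non-primitive, or
  unimodular, or whose image in the free group is closed under taking roots;
\item two primitive binary morphisms with aperiodic languages commute if and only if they have a
  common power.
\end{itemize}
The third statement contains the rigidity of both the Thue--Morse word and the Sturmian words.

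Section~\ref{sec:prelim} collects the results on words and free groups that we use. Words fixed
only by non-primitive morphisms are treated in Section~\ref{sec:triang}. In
Section~\ref{sec:degree} we define the degree and prove finite generation. The structure of the
stabilizer is given in Section~\ref{sec:main} and applied to commuting morphisms in
Section~\ref{sec:commute}. The behaviour in small degrees rests on Theorem~\ref{thm:roots}, whose
proof is longer and occupies Section~\ref{sec:proof}. We close with some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite words}

We write $\N=\{0,1,2,\ldots\}$ and $A=\{0,1\}$. The empty word is $\varepsilon$. A nonempty word
is \emph{primitive} if it is not a proper power; every nonempty word is a power of a unique
primitive word, its \emph{primitive root}. The words $xy$ and $yx$ are \emph{conjugate}. A
\emph{weight} is an additive map $\ell:A^*\to\mathbb{R}$ which is positive on letters. We use the
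periodicity lemma in the following form, and also in its mirror version:
\begin{equation}\label{eq:FW}
\text{if $xy\neq yx$ and $w$ is a prefix of $x^\infty$ and $y^\infty$, then }
\ell(w)<\ell(x)+\ell(y).
\end{equation}
Indeed, if $\ell(w)\geq\ell(xy)$, then $y$ is a prefix of $w$, so both $xy$ and $w$ are prefixes
of $xw$. Thus $xy$ is a prefix of $w$, and by symmetry so is $yx$.

By a \emph{morphism} we mean an endomorphism of $A^*$. Its matrix $M_\varphi$ has the entries
$|\varphi(b)|_a$. The morphism is \emph{primitive} if a power of $M_\varphi$ is positive, and
\emph{unimodular} if $\det M_\varphi=\pm1$. It is injective if and only if
$\varphi(01)\neq\varphi(10)$.

Item (i) below is due to Lyndon and Sch\"utzenberger~\cite{LS}, item (ii) can be found
in~\cite{BL} and~\cite[Theorem~1]{HRS}, and item (iii) is a theorem of Holub~\cite{Ho1,Ho2}.

\begin{prop}\label{p:words}
  Let $\varphi\neq\psi$ be injective morphisms and $x,y,z\in A^*$.
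  \begin{enumerate}
  \item If $x^iy^j=z^k$ with $i,j,k\geq2$, then $xy=yx$.
  \item Up to conjugacy, there is at most one primitive word $w$ with $|w|\geq2$ such that
    $\varphi(w)$ is not primitive. It is conjugate to $a^jb$, where $\{a,b\}=A$ and $j\geq1$.
  \item If $\varphi$ and $\psi$ agree on two non-commuting words, then
    $\{w:\varphi(w)=\psi(w)\}=\{a^ib,ba^i\}^*$, where $\{a,b\}=A$ and $i\geq1$.
  \end{enumerate}
\end{prop}

For an injective morphism $\varphi$, let $q^+_\varphi$ be the longest common prefix and
$q^-_\varphi$ the longest common suffix of $\varphi(01)$ and $\varphi(10)$. It is well known that
$q^+_\varphi$ is the longest common prefix of $\varphi(0x)$ and $\varphi(1y)$ for all sufficiently
long $x,y$, and symmetrically for $q^-_\varphi$; see~\cite[Section~2]{Ho1}. Consequently there are
morphisms $\varphi_L$, $\varphi_R$, the leftmost and the rightmost conjugate of $\varphi$, with
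\begin{equation}\label{eq:conj}
  \varphi(w)q^+_\varphi=q^+_\varphi\varphi_L(w),\qquad
  q^-_\varphi\varphi(w)=\varphi_R(w)q^-_\varphi\qquad(w\in A^*).
\end{equation}
The words $\varphi_L(0),\varphi_L(1)$ differ in their first letters and $\varphi_R(0),\varphi_R(1)$
in their last letters. Moreover,
\begin{equation}\label{eq:cocycle}
  q^+_{\varphi\psi}=\varphi(q^+_\psi)q^+_\varphi,\qquad
  q^-_{\varphi\psi}=q^-_\varphi\varphi(q^-_\psi),\qquad
  q^-_{\varphi_L}=q^-_\varphi q^+_\varphi .
\end{equation}

\subsection{Infinite words}

An infinite word is \emph{aperiodic} if it is not eventually periodic. Throughout the paper
$\bu=u_0u_1u_2\cdots$ is an aperiodic word over $A$ and
$$
S=\Stab(\bu)=\{\varphi:\varphi(\bu)=\bu\}.
$$
The word $\bu$ is \emph{rigid} if $S=\{\varphi^k:k\in\N\}$ for some $\varphi$. Every $\varphi\in S$
is injective, for otherwise $\varphi(\bu)$ would be finite or periodic. Put
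$$
\widehat\varphi(n)=|\varphi(u_0\cdots u_{n-1})| .
$$
The map $\widehat\varphi:\N\to\N$ is strictly increasing, it determines $\varphi$, and
$\widehat{\varphi\psi}=\widehat\varphi\circ\widehat\psi$.

\begin{prop}[\cite{Mo,Qu}]\label{p:primitive}
  An aperiodic fixed point of a primitive morphism has positive letter frequencies
  $\rho_0,\rho_1$, and for some $K\in\N$ it contains no $K$-th power of a nonempty word.
\end{prop}

\subsection{Subgroups of the free group}

Let $F\supset A^*$ be the free group on $A$. An injective morphism extends to an injective
endomorphism of $F$, as two non-commuting elements of $F$ are a basis of the group they generate.
A subgroup $V$ is \emph{root-closed} in a group $H$ if $c\in H$ and $c^p\in V$ with $p\geq 2$ imply
$c\in V$. The group generated by $V$ and $W$ is denoted by $V\vee W$.

Our graphs are finite, directed and edge-labelled, unless stated otherwise. A graph is
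\emph{folded} if two edges with the same label never share their origin or their terminus. In a
folded graph, $x\cdot w$ denotes the end of the path with label $w$ which starts at $x$, if there
is one. An inverse letter is read by crossing an edge backwards. The \emph{rank} of a connected
graph is the number of edges minus the number of vertices plus one.

A finitely generated subgroup $V\subset F$ has a \emph{Stallings graph} $\Gamma_V$, see~\cite{St}.
It is connected and folded, it has a base vertex, and no other vertex has degree one. The reduced
closed paths at the base are labelled by the elements of $V$, and the ranks of $V$ and $\Gamma_V$
are equal. An inclusion $V\subset W$ induces a map $\Gamma_V\to\Gamma_W$. \emph{If both groups have
rank two, this map is onto}, because a proper connected subgraph of $\Gamma_W$ containing the base
has rank at most one.

\begin{prop}[\cite{BS,HW,LW}]\label{p:groups}
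  \leavevmode
  \begin{enumerate}
  \item If a subgroup $V$ of rank two is not root-closed in a free group $H$, then
    $V=\langle c^p,d\rangle$ for some $c,d\in H$ and a prime $p$.
  \item In a connected folded graph of rank $r$, over any alphabet, a given primitive word labels
    a closed path at no more than $r$ vertices.
  \end{enumerate}
\end{prop}

For (i), one chooses $c\notin V$ and a prime $p$ so that $c^p$ generates the intersection of $V$
with a maximal cyclic subgroup of $H$. Then $c^p$ is not a proper power in $V$, and the theorem of
Baumslag and Steinberg~\cite{BS} says that it belongs to a basis of $V$. Item (ii) is a special
case of the $w$-cycle theorem of Helfer and Wise~\cite{HW} and of Louder and Wilton~\cite{LW}.

\section{Words fixed only by non-primitive morphisms}\label{sec:triang}

In this case the stabilizer can be read from the lengths of the runs of one letter. The
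relations~\eqref{eq:runs} for these lengths appear also in~\cite{Hon}.

\begin{prop}\label{p:triang}
  If $S$ contains no primitive morphism, then $\bu$ is rigid.
\end{prop}

\begin{proof}
  Let $\varphi\in S$, $\varphi\neq\id$. Since $\varphi(u_0)$ contains $u_0$ and $\varphi$ is not
  primitive, $\varphi(a)\in a^+$ for some letter $a$. Let $b$ be the other letter and write
  $\bu=a^{n_0}ba^{n_1}ba^{n_2}\cdots$. The sequence $(n_j)_{j\geq1}$ is not constant. A morphism
  $$
  a\mapsto a^k,\qquad b\mapsto a^{c_0}ba^{c_1}\cdots ba^{c_p}\qquad(k,p\geq1)
  $$
  fixes $\bu$ if and only if $c_0=0$, $(k-1)n_0=0$ and
  \begin{equation}\label{eq:runs}
    n_{pj+i}=c_i\quad(j\geq0,\ 0<i<p),\qquad n_{pj}=kn_j+c_p\quad(j\geq1).
  \end{equation}
  Call $p$ \emph{admissible} if such a morphism exists. The affine map $f_p(x)=kx+c_p$, and thus
  the morphism, is then determined by $p$. In particular, $p=1$ gives the identity. If $p\geq2$,
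  the image of $b$ contains both letters, since otherwise $n_j=0$ for all $j\geq1$.

  If some $\psi\in S\setminus\{\id\}$ had $\psi(b)\in b^+$, then by symmetry $\psi(a)$ would contain
  both letters and $\varphi\psi$ would be primitive. Hence $S$ is isomorphic to the multiplicative
  monoid of admissible numbers.

  Let $p<q$ be admissible. We claim that $p\mid q$. Otherwise $p'=p/\gcd(p,q)$ and
  $q'=q/\gcd(p,q)$ are coprime and greater than $1$. For $q'\nmid j$ we have $q\nmid pj$, so
  $n_{pj}$ depends only on $j\bmod q'$. As $f_p$ is injective, so does $n_j$. Likewise, $n_j$
  depends only on $j\bmod p'$ when $p'\nmid j$. By the Chinese remainder theorem, $n_j=n_{j'}$
  whenever $p'\nmid j$ and $q'\nmid j'$. Thus $n_j=n_1$ unless $p'q'\mid j$. Applied to $p^e$ and
  $q^e$ for all $e$, this makes $(n_j)_{j\geq 1}$ constant, a contradiction.

  Now let $p\geq2$ be the least admissible number, let $q$ be admissible, and let
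  $p^h\leq q<p^{h+1}$. If $v$ is the valuation at a prime factor of $p$, the claim applied to all
  powers of $p$ and $q$ gives $\log q/\log p=v(q)/v(p)$. Hence the integer $r=q/p^h$ satisfies
  $r^e=p^s$ for some $e\geq1$ and $s\geq0$. As above, $n_j$ depends only on $j\bmod r$ when
  $r\nmid j$. Moreover $n_{rj}=f(n_j)$, where $f=f_{p^h}^{-1}f_q$ has the form
  $f(x)=\kappa x+\gamma$ with a rational $\kappa>0$. From $f^e=f_{p^s}$ we see that $\kappa$ is an
  integer, $(\kappa-1)n_0=0$ and $\gamma\geq0$. Also $\gamma=n_r-\kappa n_1$ is an integer. So $r$
  is admissible. Since $r<p$, we have $r=1$, and $q$ is a power of $p$.
\end{proof}

\section{The degree of a morphism in the stabilizer}\label{sec:degree}

In this section $S$ contains a primitive morphism. We first show that two elements of $S$ cannot
have nearly the same lengths. Put $\|\varphi\|=\max_a|\varphi(a)|$.

\begin{lem}\label{lem:separation}
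  There is $\delta>0$ such that all distinct $\varphi,\psi\in S$ satisfy
  $$
  \max_{a\in A}\big||\varphi(a)|-|\psi(a)|\big|>\delta\|\varphi\|.
  $$
\end{lem}

\begin{proof}
  Take $K$ from Proposition~\ref{p:primitive}. By aperiodicity there is $R$ such that
  $u_0\cdots u_{R-1}$ contains, for either choice of $a\neq b$, two factors $ba^ib$ and $ba^jb$ with
  $0\leq i<j$. Put $\delta=1/(2R(K+1))$ and suppose that the inequality fails.

  Choose $b$ with $|\varphi(b)|=L:=\|\varphi\|$, and put
  $d(n)=\widehat\psi(n)-\widehat\varphi(n)$. For $n\leq R$ we have $|d(n)|\leq D:=L/(2(K+1))$. Let
  $n<R$ and $u_n=b$. For an integer $t\in[D,L-D)$, the position $\widehat\varphi(n)+t$ of $\bu$ lies
  in $[\widehat\psi(n),\widehat\psi(n+1))$. So the letter of $\varphi(b)$ with index $t$ equals the
  letter of $\psi(b)$ with index $t-d(n)$, indices starting at $0$.

  If two such occurrences $n,n'$ had $\pi=|d(n)-d(n')|\geq1$, then $\psi(b)$ would contain a factor
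  with period $\pi\leq2D$ and of length at least
  $$
  (L-2D-1)+\pi\geq L-2D=2KD\geq K\pi ,
  $$
  which is impossible. Hence $d$ is constant on these occurrences, so $\varphi$ and $\psi$ give
  equal lengths to $ba^i$ and also to $ba^j$. It follows that $\widehat\varphi=\widehat\psi$, i.e.,
  $\varphi=\psi$.
\end{proof}

For $\varphi\in S$ put
$$
\lambda(\varphi)=\lim_{n\to\infty}\widehat\varphi(n)/n=\rho_0|\varphi(0)|+\rho_1|\varphi(1)|.
$$
This is the eigenvalue of $M_\varphi$ on the positive vector $(\rho_0,\rho_1)^T$. The map $\lambda$
is multiplicative, and $\lambda(\varphi)>1$ unless $\varphi=\id$. The multiplicative dependence in
the next statement is known from Durand's generalization of Cobham's theorem~\cite{Du}. We obtain
it together with a bound on the number of morphisms.

\begin{prop}\label{p:degree}
  There are $\lambda_0>1$ and a homomorphism $\deg:S\to\N$ with
  $\lambda(\varphi)=\lambda_0^{\deg\varphi}$, and there are integers $m,N\geq1$, such that the sets
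  $S_n=\deg^{-1}(n)$ have the following properties.
  \begin{enumerate}
  \item $\#S_n\leq m$ for all $n$, with equality for $n\geq N$.
  \item The sets $S_n$ with $m$ elements can be enumerated as
    $S_n=\{\varphi_{n,1},\ldots,\varphi_{n,m}\}$ so that $\psi\varphi_{n,j}=\varphi_{n+d,j}$ for
    all $\psi\in S_d$.
  \item $S$ is finitely generated, and all elements of $S\setminus\{\id\}$ are primitive.
  \end{enumerate}
\end{prop}

\begin{proof}
  If $t\leq\lambda(\varphi)\leq2t$, then $t\leq\|\varphi\|\leq2t/\min\{\rho_0,\rho_1\}$. By
  Lemma~\ref{lem:separation}, the vectors $(|\varphi(0)|,|\varphi(1)|)$ of these morphisms are more
  than $\delta t$ apart. Their number is therefore bounded by a constant $C$ independent of $t$.

  Any finite subset of the additive group generated by $\log\lambda(S)$ can be translated into
  $\log\lambda(S)$. So this group has at most $C$ elements in each interval of length $\log2$, and
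  it equals $\Z\log\lambda_0$ for some $\lambda_0>1$. This defines the degree. We have $\#S_n\leq C$,
  and $\deg(S)$ contains all large integers, being a submonoid of $\N$ which generates $\Z$.

  Order $S$ by putting $\varphi\prec\psi$ if $\widehat\varphi(n)<\widehat\psi(n)$ for the least $n$
  at which the two maps differ. For $\psi\in S_d$, the map $\varphi\mapsto\psi\varphi$ from $S_n$ to
  $S_{n+d}$ is strictly increasing, because $\widehat\psi$ is. This gives (i) with
  $m=\max_n\#S_n$. If $\#S_n=m$, the map is the unique increasing bijection between two ordered sets
  of size $m$. Enumerating in increasing order, we get (ii).

  Fix a primitive $\sigma\in S_e$. Then $S_{n+e}=\sigma S_n$ for $n\geq N$, so the elements of
  degree less than $N+e$ generate $S$. If $\varphi\in S_d$ with $d\geq1$, then (ii) gives
  $\varphi^{ek}\varphi^k=\sigma^{dk}\varphi^k$ for $k\geq N$. For large $k$ the right-hand side has
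  a positive matrix, so $\varphi$ is primitive.
\end{proof}

\section{Stabilizers of aperiodic binary words}\label{sec:main}

Propositions~\ref{p:triang} and~\ref{p:degree} prove finite generation, but give no control over
$N$. The following theorem shows that one can always take $N=2$. Its proof is postponed to
Section~\ref{sec:proof}.

\begin{thm}\label{thm:roots}
  Let $N\geq1$ and let $\varphi_n\in S$, $n\geq N$, be primitive morphisms such that
  $\varphi_n\varphi_k=\varphi_{n+k}$. Then for every $n\geq2$ there is $\tau\in S$ with
  $\tau^N=\varphi_{nN}$. If some $\varphi_k(F)$ is root-closed in $F$, this holds for $n=1$ as well.
\end{thm}

We can now state the main results.

\begin{thm}\label{thm:main}
  Let $\bu$ be an aperiodic binary word with $S=\Stab(\bu)\neq\{\id\}$. There are an integer
  $m\geq1$ and a decomposition of $S$ into disjoint sets $S_0,S_1,\ldots$ with
  $S_nS_k\subset S_{n+k}$ such that
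  \begin{enumerate}
  \item $S_0=\{\id\}$, $0\leq\#S_1\leq m$, and $\#S_n=m$ for all $n\geq2$;
  \item for $n\geq2$ one can write $S_n=\{\varphi_{n,1},\ldots,\varphi_{n,m}\}$ so that
    $\psi\varphi_{n,j}=\varphi_{n+d,j}$ for all $d\in\N$ and $\psi\in S_d$;
  \item if $m\geq2$, then $\bu$ is a concatenation of the words $a^ib$ and $ba^i$ for some $i\geq1$
    and $\{a,b\}=A$, and $\det M_\varphi=0$ for all $\varphi\in S\setminus\{\id\}$.
  \end{enumerate}
  In particular, $S$ is generated by the finite set $S_1\cup S_2\cup S_3$. It is commutative if and
  only if $m=1$, and in that case it is isomorphic to $\N$ or to $\N\setminus\{1\}$.
\end{thm}

\begin{proof}
  If $S$ contains no primitive morphism, Proposition~\ref{p:triang} gives the statement with $m=1$.
  Otherwise we use Proposition~\ref{p:degree}. For each $j$, the family $(\varphi_{n,j})_{n\geq N}$
  satisfies the assumptions of Theorem~\ref{thm:roots}. Given $n\geq2$, we obtain $\tau_j\in S$ with
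  $\tau_j^N=\varphi_{nN,j}$. These $m$ morphisms are distinct and have degree $n$. This proves (i)
  and (ii).

  Let $m\geq2$ and $\varphi\in S\setminus\{\id\}$. By (ii),
  $\varphi_{2,1}\varphi^2=\varphi_{2,2}\varphi^2$. The matrices of $\varphi_{2,1}$ and
  $\varphi_{2,2}$ differ, since an element of $S$ is determined by its lengths. So $M_\varphi$ is
  singular. The two morphisms agree on the non-commuting words $\varphi^2(0)$ and $\varphi^2(1)$,
  of which $\bu$ is a concatenation. Proposition~\ref{p:words}(iii) completes the proof of (iii).

  The last assertions follow from $\varphi_{n,j}=\varphi_{2,j}\varphi_{n-2,j}$ for $n\geq4$ and
  $\varphi_{2,i}\varphi_{2,j}=\varphi_{4,j}$.
\end{proof}

\begin{thm}\label{thm:rigid}
  Let $\bu$ be an aperiodic fixed point of a binary morphism $\varphi\neq\id$. If $\varphi$ is not
  primitive, or is unimodular, or if $\varphi(F)$ is root-closed in $F$, then $\bu$ is rigid.
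\end{thm}

\begin{proof}
  If $\varphi$ is not primitive, then no element of $S$ is, by Proposition~\ref{p:degree}(iii), and
  Proposition~\ref{p:triang} applies. If $\varphi(F)$ is not root-closed, then
  $\varphi(F)=\langle c^p,d\rangle$ by Proposition~\ref{p:groups}(i), and $p$ divides
  $\det M_\varphi$. It remains to treat a primitive $\varphi$ with a root-closed image. Then
  $\varphi^2(F)$ is root-closed in $\varphi(F)$, hence in $F$.

  Suppose that $m\geq2$, and take $\psi\neq\varphi^2$ of the same degree as $\varphi^2$. As in the
  previous proof, $\psi$ and $\varphi^2$ agree on some $a^ib$ and $ba^i$. We have
  $|\psi(a)|\neq|\varphi^2(a)|$, so two different rotations carry $\varphi^2(a^ib)$ to
  $\varphi^2(ba^i)$. Thus $\varphi^2(a^ib)$ is a proper power. Its root lies in $\varphi^2(F)$, which
  makes $a^ib$ a proper power in $F$, a contradiction. So $m=1$. The last part of
  Theorem~\ref{thm:roots}, with $N=2$, gives $S_1\neq\emptyset$.
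\end{proof}

\begin{ex}
  Sturmian morphisms are unimodular. The Thue--Morse morphism is not, but none of the words $01$,
  $10$, $(01)^j10$, $(10)^j01$ is a proper power. By Proposition~\ref{p:words}(ii), $\Theta$
  preserves primitive words, and by Lemma~\ref{lem:root}(i) below, $\Theta(F)$ is root-closed. So
  Theorem~\ref{thm:rigid} covers the rigidity results of~\cite{Pa,Se,RS}.
\end{ex}

The next two examples show that the monoid $\N\setminus\{1\}$ and all values of $m$ do occur.

\begin{ex}\label{ex:23}
  Put $v=0110110$ and
  $$
  \alpha(0)=v^2,\quad\alpha(1)=011,\qquad\beta(0)=\big(v^2(011)^2\big)^2,\quad\beta(1)=v .
  $$
  For $\vartheta:0\mapsto0011,\ 1\mapsto0$ and $\iota:0\mapsto00,\ 1\mapsto1$ one checks that
  $\iota\alpha=\vartheta^2\iota$ and $\iota\beta=\vartheta^3\iota$. Hence $\alpha\beta=\beta\alpha$
  and $\alpha^3=\beta^2$, and the two morphisms have the same fixed point $\bu$. It is aperiodic, as
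  the dominant eigenvalue $4+2\sqrt3$ of $M_\alpha$ is irrational. Since $\det M_\alpha=4$, we have
  $m=1$. If $\bu$ were rigid, then $\beta=\alpha\tau$ for some $\tau\in S$, and the word $\beta(1)$
  of length $7$ would be a concatenation of words of lengths $14$ and $3$. Therefore
  $S\cong\N\setminus\{1\}$.
\end{ex}

\begin{ex}
  Let $r\geq2$, $x=0110$, $y=1001$ and
  $$
  \psi_j(0)=x(yx)^{j-1},\qquad\psi_j(1)=(yx)^{r-j}y\qquad(1\leq j\leq r).
  $$
  These morphisms belong to the class $\mathcal{A}_2$ of Ambro\v z, Mas\'akov\'a and
  Pelantov\'a~\cite{AMP}, who observed that they agree on $01$ and $10$ and so have the same fixed
  points. Let $\bu$ be one of them. For every $k$, the word $\psi_1^k(0)$ is followed in $\bu$ by
  both letters, so $\bu$ is aperiodic.

  The $r$ morphisms $\psi_1\psi_j$ have the same degree, which is at least $2$. Any $\psi\in S$ of
  this degree agrees with $\psi_1^2$ on $01$ and $10$, by Proposition~\ref{p:words}(iii) and
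  $\rho_0=\rho_1$. Now $\psi_1^2(01)=\psi_1(xy)^r$, and $\psi_1(xy)$ is primitive by
  Proposition~\ref{p:words}(ii). So only $r$ rotations carry $\psi_1^2(01)$ to $\psi_1^2(10)$, and
  $m=r$.
\end{ex}

\section{Commuting binary morphisms}\label{sec:commute}

The square of a primitive binary morphism has one or two fixed points, and they have the same
factors. We call the morphism \emph{aperiodic} if these fixed points are aperiodic.

\begin{thm}\label{thm:commute}
  Let $\varphi$ be a primitive aperiodic binary morphism, and let $\psi$ be an injective binary
  morphism which is not a permutation of the letters. Then $\varphi\psi=\psi\varphi$ if and only if
  $\varphi^i=\psi^j$ for some $i,j\geq1$.
\end{thm}

\begin{proof}
  Let $\varphi\psi=\psi\varphi$. Then $\psi$ maps the set of fixed points of $\varphi^2$ into
  itself, so $\psi^2$ fixes one of them, say $\bu$. Both $\varphi^2$ and $\psi^2$ have positive
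  degree in $S$, and some powers $\varphi^i,\psi^j\in S$ have equal degrees. By
  Theorem~\ref{thm:main}(ii), $\varphi^i\varphi^4=\psi^j\varphi^4$. Since $\varphi^4$ is injective
  and commutes with both morphisms, $\varphi^i=\psi^j$.

  Conversely, let $\chi=\varphi^{2i}=\psi^{2j}$ and let $\bu$ be a fixed point of $\chi$. Both
  $\varphi$ and $\psi$ permute the fixed points of $\chi$, of which there are at most two. So
  $\omega=\varphi\psi\varphi\psi$ and $\omega'=\varphi\psi\psi\varphi$ belong to $S$. The matrices
  $M_\varphi$ and $M_\psi$ share the positive eigenvector of $M_\chi$, whence
  $\lambda(\omega)=\lambda(\omega')$. Thus $\omega\chi^2=\omega'\chi^2$. As before,
  $\omega=\omega'$, and we cancel $\varphi\psi$ on the left.
\end{proof}

Example~\ref{ex:23} shows that $\varphi$ and $\psi$ need not be powers of one morphism.

The remaining pairs are elementary or known. The exchange of letters commutes with $\varphi$ if
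and only if it carries $\varphi(0)$ to $\varphi(1)$. A non-injective morphism has the form
$\psi(w)=z^{\kappa(w)}$ with $z$ primitive and $\kappa:A^*\to\N$ additive. Here
$\varphi\psi=\psi\varphi$ means $\varphi(z)^{\kappa(w)}=z^{\kappa(\varphi(w))}$, that is,
$\kappa=0$, or $\varphi(z)=z^k$ and $\kappa\varphi=k\kappa$ for some $k\in\N$. Pairs with
$\varphi(a),\psi(a)\in a^*$ for a common letter $a$ are described in~\cite{Hon}.

To list the other pairs, call $\varphi$ \emph{monomial} if it maps letters to powers of letters,
and \emph{alternating} if $|\varphi(0)|$ and $|\varphi(1)|$ are odd and $\varphi(01)$ is a factor of
$(01)^\infty$. The latter morphisms occur in S\'e\'ebold's list of binary morphisms with periodic
fixed points~\cite{Se0}.

\begin{prop}
  Let $\varphi,\psi$ be injective morphisms, neither of which is primitive aperiodic, and suppose
  that no letter $a$ satisfies $\varphi(a),\psi(a)\in a^*$. Then they commute if and only if their
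  matrices commute and they are both monomial or both alternating.
\end{prop}

\begin{proof}
  Each of the two classes is closed under composition and its elements are determined by their
  matrices. This proves sufficiency. Assume that $\varphi\psi=\psi\varphi$.

  Let one of them, say $\varphi$, be primitive. Then $\varphi^2$ fixes some $z^\infty$ with $z$
  primitive, and $\varphi^2(z)$ is a proper power of $z$. By Proposition~\ref{p:words}(ii), $z$ is
  conjugate to $a^ib$. If $i\geq2$, then $\varphi^2(a)^2$ is a factor of $z^\infty$ containing $b$.
  So $|z|$ divides $|\varphi^2(a)|$, hence also $|\varphi^2(b)|$, contrary to injectivity. Thus
  $i=1$, and $\varphi$ maps $(01)^\infty$ to $(01)^\infty$ or $(10)^\infty$. So does $\psi$, since
  the number of occurrences of $00$ and $11$ in $\psi(\varphi^n(0))=\varphi^n(\psi(0))$ is bounded.
  An injective morphism with this property is alternating.

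  If neither is primitive, both matrices are triangular or antidiagonal. An upper and a lower
  triangular matrix, neither diagonal, do not commute. So one of the matrices is antidiagonal. The
  other one is a linear combination of it and the identity matrix, and being non-primitive, it is
  diagonal or antidiagonal. Both morphisms are therefore monomial.
\end{proof}

\section{Proof of Theorem~\ref{thm:roots}}\label{sec:proof}

We keep the assumptions of the theorem. First we write $\varphi_n=\theta^n$ for an automorphism
$\theta$ of a group containing $F$. Lemmas~\ref{lem:move}--\ref{lem:three} prepare the proof that
$\theta^nF\subset F$ for $n\geq2$, which is Lemma~\ref{lem:inclusion}. Lemma~\ref{lem:cut} then
allows us to return from $F$ to $A^*$.

We have $\varphi_n^N=\varphi_N^n$, so the matrices of the $\varphi_n$ have a common positive left
eigenvector. Thus there are $\lambda>1$ and a weight $\ell$ with $\ell(0)=1$ such that
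$\ell(\varphi_n(w))=\lambda^n\ell(w)$. The number $\lambda$ is an algebraic integer. Since
$\lambda^n=\ell(\varphi_n(0))$ for all $n\geq N$, it lies in the field $\mathbb{Q}(\ell(1))$, which
has degree at most two. If it is irrational, then its conjugate is smaller in modulus by the
Perron--Frobenius theorem, so its trace is at least $1$; its discriminant is at least $5$. In all
cases $\lambda\geq(1+\sqrt5)/2$, and hence
\begin{equation}\label{eq:golden}
  \lambda^{-1}+\lambda^{-n}\leq1\qquad\text{for }n\geq2 .
\end{equation}

Let $G\supset F$ be the direct limit of the sequence $F\to F\to\cdots$ in which all maps are
$\varphi_N$. Each $\varphi_n$ extends to an endomorphism of $G$. The extension is bijective for
$n=N$, and so for all $n\geq N$. Put $\theta=\varphi_{N+1}\varphi_N^{-1}$. Then
$\theta\varphi_n=\varphi_{n+1}$, so $\theta^n\varphi_n=\varphi_n^2$ and $\theta^n=\varphi_n$ for
$n\geq N$. Any finite subset of $G$ is mapped into $F$ by $\theta^k$ for all large $k$.

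Call a subgroup of $G$ a \emph{level} if it is generated by two elements and contains $\theta^kF$
for all large $k$. Levels are free of rank two and $\theta$ permutes them. When dealing with
finitely many levels, we may apply a power of $\theta$ and assume that they lie in $F$. There are
only finitely many levels between two given ones, since their Stallings graphs are quotients of
one finite graph.

The graph $\Gamma_V$ of a level $V\subset F$ is a quotient of two directed cycles through the base,
labelled $\varphi_k(0)$ and $\varphi_k(1)$. So it is strongly connected. As it has rank two, exactly
one vertex $o_V$ has two outgoing edges, and all other vertices have one. The same holds for
incoming edges.

Let $V,W\subset F$ be levels and $\varphi_k(F)\subset V\cap W$. In the labelled product of
$\Gamma_V$ and $\Gamma_W$, let $\Gamma$ be the subgraph formed by the closed paths at the base with
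labels $\varphi_k(0)$ and $\varphi_k(1)$. It is strongly connected and of rank at least two. The
only vertex which can have two outgoing edges is $o=(o_V,o_W)$; this observation is familiar from
the binary Post correspondence problem~\cite{EKR}. Hence $o$ does have two outgoing edges in
$\Gamma$, and $\Gamma$ has rank two.

Define an undirected bipartite graph $B$. Its vertices are those of $\Gamma_V$ and of $\Gamma_W$,
and each vertex $(x,y)$ of $\Gamma$ is an edge of $B$ joining $x$ and $y$. We say that a vertex or
an edge of $B$ \emph{reads} $w\in A^*$ if a path labelled $w$ starts at it in $\Gamma_V$,
$\Gamma_W$ or $\Gamma$, respectively. Thus $o_V$, $o_W$ and $o$ read both letters, and everything
else reads exactly one. The vertices and edges reading a letter $a$ form a subgraph $B_a$, and
$x\mapsto x\cdot a$ embeds $B_a$ into $B$.

\begin{lem}\label{lem:move}
  A shortest path of $B$ between two vertices of $B_a$ lies in $B_a$. A cycle of minimal length in
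  $B$ lies in $B_0$ or in $B_1$.
\end{lem}

\begin{proof}
  Consider a maximal subpath whose edges do not read $a$. Its two ends read both letters, so they
  are $o_V$ and $o_W$. In a shortest path this subpath must be the edge $o$, which does read $a$.

  If a cycle lies in neither $B_0$ nor $B_1$, the same argument splits it into two paths between
  $o_V$ and $o_W$, neither of which is the edge $o$. Replacing one of them by $o$ gives a shorter
  cycle.
\end{proof}

Let $P$ arise from the disjoint union of $\Gamma_V$ and $\Gamma_W$ by identifying the vertices in
each component of $B$ and merging parallel edges with equal labels. The rank assertion in the next
lemma is a case of a theorem of Kent~\cite{Ke} and of Louder and McReynolds~\cite{LM}, whose proofs
also use such pushouts of graphs. We need the explicit description as well.

\begin{lem}\label{lem:join}
  The graph $P$ is folded, and its closed paths at the base represent exactly the elements of
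  $V\vee W$. The group $V\vee W$ is a level.
\end{lem}

\begin{proof}
  If $x,x'$ lie in one component of $B$ and read $a$, then $x\cdot a$ and $x'\cdot a$ lie in one
  component, by Lemma~\ref{lem:move}. The same holds with all edges reversed. So $P$ is folded.

  Both $\Gamma_V$ and $\Gamma_W$ map to $P$. The two ends of an edge of $B$ are reached from the
  bases by the same word, so they have the same image in $\Gamma_{V\vee W}$. Hence $P$ maps to
  $\Gamma_{V\vee W}$, and $P$ represents $V\vee W$. In a component of $B$ not containing $o$, all
  vertices read one and the same letter. Therefore $P$ has rank at most two.
\end{proof}

\begin{lem}\label{lem:chain}
  If two levels $V,W$ are root-closed in $V\vee W$, then one contains the other.
\end{lem}

\begin{proof}
  Assume that $V,W\subset F$. We first show that $B$ has no cycle. By Lemma~\ref{lem:move}, a cycle
  of minimal length reads a letter, which moves it to another cycle of minimal length. Iterating,
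  we find a cycle $C$ and a nonempty word $w\in A^*$ which is read by all edges of $C$ and fixes
  every vertex of $C$. In $P$, the word $w$ labels a closed path at the component of $C$. Write this
  path as a power of a closed path which is a primitive word over the edges of $P$, and let $z$ be
  the label of the latter. Then $w=z^e$.

  Let $x$ be a vertex of $C$, say in $\Gamma_V$, reached from the base by $\gamma$. Then
  $\gamma z\gamma^{-1}\in V\vee W$ and $\gamma z^e\gamma^{-1}\in V$. So $\gamma z\gamma^{-1}\in V$,
  i.e., $x\cdot z=x$. Hence $z$ fixes all edges of $C$, which are at least four vertices of $\Gamma$.
  If we label the edges of $\Gamma$ by their images in $P$, this contradicts
  Proposition~\ref{p:groups}(ii).

  Thus $B_0$ is a forest containing the edge $o$, and it has a vertex $x$ of degree one, say in
  $\Gamma_V$. The edge $f$ of $\Gamma_V$ which leaves $x$ with label $0$ then has exactly one
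  preimage $\tilde f$ in $\Gamma$. Let $\tilde x$ be the origin of $\tilde f$. A strongly connected
  graph has no bridge, so $\Gamma_V-f$ and $\Gamma-\tilde f$ are connected and of rank one.

  Let $g$ generate the group of labels of closed paths at $x$ in $\Gamma_V-f$. As
  $\Gamma-\tilde f$ maps into $\Gamma_V-f$, some $g^p$ with $p\geq1$ labels a closed path at
  $\tilde x$. Let $h$ label a closed path at $\tilde x$ which crosses $\tilde f$ once, and let
  $\gamma$ label a path in $\Gamma$ from the base to $\tilde x$. Then
  $V=\gamma\langle g,h\rangle\gamma^{-1}$, while $\gamma g^p\gamma^{-1}$ and $\gamma h\gamma^{-1}$
  lie in $W$. Since $W$ is root-closed in $V\vee W$, we get $V\subset W$.
\end{proof}

\begin{lem}\label{lem:root}
  Let $V,W\subset F$ be levels, and let $c\in F\setminus V$ satisfy $c^p\in V$ for some $p\geq2$.
  \begin{enumerate}
  \item One of $c$, $c^{-1}$ is conjugate in $F$ to a word of $A^*$.
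  \item If $c\in V\vee W$, then $W$ contains a conjugate of a positive power of $c$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $c=\gamma z\gamma^{-1}$ as a reduced word with $z$ cyclically reduced. In $\Gamma_V$, the
  word $\gamma$ leads from the base to a vertex $x$ with $x\cdot z^p=x$ and $x':=x\cdot z\neq x$.
  Since $\Gamma_V$ is folded, the paths labelled $z^\infty$ from $x$ and $x'$ are never at the same
  vertex at the same time. If $z$ had letters of both signs, $z^2$ would contain a factor $a^{-1}b$
  with $\{a,b\}=A$. In the middle of this factor both paths would be at $o_V$. This proves (i), and
  we may assume that $z\in A^*$.

  If $c\in V\vee W$, then $x$ and $x'$ lie in one component of $B$, by Lemma~\ref{lem:join}. Let $w$
  run through the prefixes of $z^\infty$. By Lemma~\ref{lem:move}, the distance in $B$ between
  $x\cdot w$ and $x'\cdot w$ does not increase. Being periodic, it is constant. So a shortest path
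  from $x$ to $x'$ remains shortest as it is moved letter by letter, and all its vertices read every
  power of $z$. One of them belongs to the finite graph $\Gamma_W$, which therefore has a closed
  path labelled by a positive power of $z$.
\end{proof}

\begin{lem}\label{lem:three}
  Let $\xi$ be an injective morphism and let $w_0,w_1,w_2$ be primitive words such that the
  primitive roots $y_0,y_1,y_2$ of $\xi(w_0),\xi(w_1),\xi(w_2)$ are pairwise non-conjugate. If
  $\xi(w_0)=z^p$ with $p\geq2$, then $\ell(y_1)+\ell(y_2)>\ell(z)$.
\end{lem}

\begin{proof}
  Put $s=\xi(0)$ and $t=\xi(1)$. The words $w_0,w_1,w_2$ are pairwise non-conjugate, and we are free
  to replace them by conjugates and to exchange the letters.

  Suppose that $w_0=0$. One of $w_1,w_2$, say $w_1$, contains the letter $0$. Then $z^2$ is a factor
  of $y_1^\infty$, and~\eqref{eq:FW} gives $\ell(y_1)>\ell(z)$.

  Otherwise Proposition~\ref{p:words}(ii) allows us to assume $w_0=0^j1$ with $j\geq1$, so that
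  $s^jt=z^p$. The words $s$ and $z$ do not commute, since $s$ and $t$ do not. By~\eqref{eq:FW},
  $(j-1)\ell(s)<\ell(z)$, and therefore
  $$
  \ell(st)=p\ell(z)-(j-1)\ell(s)>\ell(z).
  $$
  If $|w_i|\geq2$ for $i=1$ or $i=2$, then $\xi(w_i)$ is primitive by the uniqueness in
  Proposition~\ref{p:words}(ii). Thus $\ell(y_i)\geq\ell(st)>\ell(z)$.

  There remains the case $s=y_1^\alpha$, $t=y_2^\beta$, in which $y_1^{j\alpha}y_2^\beta=z^p$. By
  Proposition~\ref{p:words}(i), $\beta=1$ or $j\alpha=1$. If $\beta=1$, then~\eqref{eq:FW} yields
  $$
  2\ell(z)\leq\ell(y_1^{j\alpha})+\ell(y_2)<\ell(z)+\ell(y_1)+\ell(y_2).
  $$
  If $j\alpha=1$, we apply the mirror version of~\eqref{eq:FW} to $y_2^\beta$.
\end{proof}

\begin{lem}\label{lem:inclusion}
  We have $\theta^nF\subset F$ for all $n\geq2$. If some $\varphi_k(F)$ is root-closed in $F$, then
  also $\theta F\subset F$.
\end{lem}

\begin{proof}
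  The group $H=F\vee\theta F\vee\cdots\vee\theta^{N-1}F$ is a level by Lemma~\ref{lem:join}, and
  $\theta H\subset H$. For a level $V\subset H$, let $\overline V$ be the smallest root-closed
  subgroup of $H$ containing $V$. Adjoining a root to a level gives a free group on three generators
  which satisfy a non-trivial relation, hence a group of rank two. So $\overline V$ is a level,
  obtained from $V$ in finitely many such steps.

  We claim that $\overline F=H$. Put $R_j=\overline{\theta^jF}$. The group $\theta R_j$ arises from
  $\theta^{j+1}F$ by adjoining roots which lie in $H$, so $\overline{\theta R_j}=R_{j+1}$. By
  Lemma~\ref{lem:chain}, $R_1\subset R_0$ or $R_0\subset R_1$. In the second case
  $R_0\subset R_1\subset\cdots\subset R_N\subset R_0$. So in both cases
  $\theta R_0\subset R_1\subset R_0$, which proves the claim.

  If $\varphi_k(F)$ is root-closed in $F$, then $\theta^{-jk}F$ is root-closed in
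  $\theta^{-(j+1)k}F$ for every $j$. Hence $F$ is root-closed in $G$, so $H=F$ and
  $\theta F\subset F$.

  Now let $n\geq2$ and suppose that $\theta^nF\not\subset F$. Choose a maximal level $Y$ such that
  $F\subset Y\subset H$ and $\theta^nF\not\subset Y$. By the claim, $Y$ is not root-closed in $H$.
  By Proposition~\ref{p:groups}(i), $Y=\langle c^p,d\rangle$ with $c\in H$ and $p$ prime. Put
  $Y^+=\langle c,d\rangle$. In the basis $c,d$ of $Y^+$, the Stallings graph of $Y$ is a $c$-cycle of
  length $p$ with one $d$-loop. Its only proper folded quotient has a single vertex. So no level lies
  strictly between $Y$ and $Y^+$. By maximality $\theta^nF\subset Y^+$, whence
  $Y\vee\theta^nF=Y^+$. Using maximality again, we see that every level $Z$ with
  $Y\subsetneq Z\subset H$ contains $c$.

  We have $\theta^nY\not\subset Y$, and consequently $\theta Y\not\subset Y$. Thus
  $c\in Y\vee\theta^jY$ for $j=1$ and $j=n$. By Lemma~\ref{lem:root}(ii), $\theta^jY$ contains a
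  conjugate of a positive power of $c$. In other words,
  $$
  Y\text{ contains conjugates of positive powers of }\theta^{-1}(c)\text{ and }\theta^{-n}(c).
  $$
  By Lemma~\ref{lem:root}(i), after replacing $c$ by $c^{-1}$ if necessary, some $\theta^h(c)$ is
  conjugate to a nonempty word $z\in A^*$. Take $k$ large and put
  $$
  V=\theta^{h+k}Y\subset F,\qquad z_j=\varphi_{k-j}(z)\quad\text{for }j=0,1,n.
  $$
  Then $\Gamma_V$ has closed paths labelled by powers of $z_1$ and of $z_n$. It also has a closed
  path labelled $z_0^p$ which is not a proper power of a closed path, because $c^p$ belongs to a
  basis of $Y$.

  The primitive roots of $z_0,z_1,z_n$ are pairwise non-conjugate. Indeed, suppose that
  $\varphi_r(z)$ and $\varphi_{r+i}(z)$, $i\geq1$, have conjugate primitive roots. Applying the
  morphisms $\varphi_{N+ei}$, we see that all the words $\varphi_{N+r+ei}(z)$, $e\in\N$, are factors
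  of one periodic word. By primitivity, every factor of $\bu$ occurs in one of them. This
  contradicts the aperiodicity of $\bu$.

  Every directed closed path of $\Gamma_V$ visits $o_V$. Let $\xi(0),\xi(1)$ be the labels of the two
  directed paths of first return to $o_V$. They start with different letters, so $\xi$ is injective.
  Up to rotation, our three closed paths are coded by a primitive word $w_0$ and by powers of
  primitive words $w_1,w_2$. Lemma~\ref{lem:three} gives
  $$
  \ell(z_0)<\ell(z_1)+\ell(z_n)=(\lambda^{-1}+\lambda^{-n})\ell(z_0),
  $$
  which contradicts~\eqref{eq:golden}.
\end{proof}

It remains to show that no inverse letters occur in $\theta^n(0)$ and $\theta^n(1)$. For this we
recognize the boundaries between images of letters by means of the words $q^\pm_\varphi$.

\begin{lem}\label{lem:cut}
  Let $\varphi$ be an injective morphism, $\bx$ an infinite word, and $w\in A^*\cap\varphi(F)$.
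  Suppose that $wq^+_\varphi$ is a prefix of $\varphi(\bx)$ and that $q^-_\varphi$ is a suffix of
  $q^-_\varphi w$. Then $w=\varphi(v)$ for a prefix $v$ of $\bx$.
\end{lem}

\begin{proof}
  By~\eqref{eq:conj}, $wq^+_\varphi=q^+_\varphi w'$, where $w'\in\varphi_L(F)$ is a prefix of
  $\varphi_L(\bx)$. The word $q^-_\varphi q^+_\varphi w'=q^-_\varphi wq^+_\varphi$ ends with
  $q^-_\varphi q^+_\varphi=q^-_{\varphi_L}$. So we may replace $\varphi,w$ by $\varphi_L,w'$ and
  assume that $q^+_\varphi=\varepsilon$. Put $q=q^-_\varphi$. We use induction on $|\varphi(01)|$.

  Write $w=\varphi(v)r$, where $va$ is a prefix of $\bx$ and $r$ is a prefix of $\varphi(a)$ shorter
  than $\varphi(a)$. Then $r\in\varphi(F)$. Since $qw=\varphi_R(v)qr$, the word $qr$ ends with $q$.
  We have to show that $r=\varepsilon$.

  Suppose that neither of $\varphi(0),\varphi(1)$ is a suffix of the other. Then
  $\Gamma_{\varphi(F)}$ consists of two cycles labelled by these words and glued along their longest
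  common suffix. No inner vertex of either cycle is the base, so $r=\varepsilon$.

  Otherwise, say, $\varphi(1)=y\varphi(0)$. Put $\eta(0)=\varphi(0)$ and $\eta(1)=y$. Then
  $\varphi=\eta\sigma$, where $\sigma:0\mapsto0,\ 1\mapsto10$. We have $\eta(F)=\varphi(F)$,
  $q^+_\eta=\varepsilon$ and $q^-_\sigma=0$. By~\eqref{eq:cocycle} and~\eqref{eq:conj},
  $$
  q=q^-_\eta\eta(0)=\eta_R(0)q^-_\eta .
  $$
  Thus $q^-_\eta r$ ends with $q^-_\eta$. The induction hypothesis, applied to $\eta$ and the prefix
  $r$ of $\eta(\sigma(a))$, gives $r=\varepsilon$ or $r=\eta(1)$. In the second case
  $qr=\eta_R(01)q^-_\eta$ would end with $\eta_R(0)q^-_\eta$. This is impossible, because
  $\eta_R(0)$ and $\eta_R(1)$ have different last letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
  In view of Lemma~\ref{lem:inclusion}, it suffices to prove that if $n\geq1$ and
  $\theta^nF\subset F$, then $\theta^n$ restricts to an element $\tau$ of $S$. Put
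  $\varphi=\varphi_N$ and $\psi=\varphi_{N+n}$, so that $\psi(F)\subset\varphi(F)$. The two
  morphisms commute, and~\eqref{eq:cocycle} gives
  $$
  \varphi(q^+_\psi)q^+_\varphi=\psi(q^+_\varphi)q^+_\psi .
  $$
  By~\eqref{eq:conj}, both $q^+_\varphi$ and $q^+_\psi$ are prefixes of this word. Comparing weights,
  we get
  $$
  (\lambda^N-1)\,\ell(q^+_\psi)=(\lambda^{N+n}-1)\,\ell(q^+_\varphi).
  $$
  Hence $q^+_\varphi$ is a prefix of $q^+_\psi$. Symmetrically, $q^-_\varphi$ is a suffix of
  $q^-_\psi$.

  Let $x$ be a prefix of $\bu$ and $w=\psi(x)$. Then $wq^+_\psi$ is a prefix of
  $\psi(\bu)=\varphi(\bu)$, and $q^-_\psi w$ ends with $q^-_\psi$. So $w$ satisfies the assumptions
  of Lemma~\ref{lem:cut} for $\varphi$, and $\theta^n(x)=\varphi^{-1}(w)$ is a prefix of $\bu$. Its
  length grows strictly with $|x|$, because $|w|$ does. Therefore $\theta^n$ maps both letters to
  nonempty words of $A^*$ and fixes $\bu$. Its restriction $\tau$ satisfies
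  $\tau^N=\varphi_{nN}$.
\end{proof}

\section{Summary and comments}

We have shown that two letters do not suffice for an aperiodic word with an infinitely generated
stabilizer. In degrees at least two, a non-trivial stabilizer is the direct product of the
semigroup $\{2,3,\ldots\}$ and a finite semigroup in which $ij=j$. There are exactly two reasons
for which such a word can fail to be rigid: several morphisms may have the same degree, or degree
one may be missing. We leave the following questions open.

\begin{enumerate}
\item Can all words with stabilizer $\N\setminus\{1\}$ be listed explicitly? By
  Theorem~\ref{thm:rigid}, they are fixed only by morphisms $\varphi\neq\id$ whose images are not
  root-closed. In Example~\ref{ex:23}, the gap comes from recoding the square $00$ as one letter.
\item Which values can $\#S_1$ take when $m\geq2$?
\item Which fixed points of primitive morphisms over larger alphabets have finitely generated
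  stabilizers? The last step of Lemma~\ref{lem:separation}, where two linear relations determine
  all lengths, is special to two letters.
\end{enumerate}

\end{document}
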